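\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the Insufficiency of Shannon-Type Inequalities for Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal memory-load tradeoff of coded caching is known when cache placement is uncoded. For unrestricted codes it is open already for three files and three users. The standard way to prove a converse is to add up Shannon-type inequalities, by hand or by linear programming. In this paper we show that this method cannot characterize the tradeoff. For three files, three users and cache size $2/3$, the best lower bound on the load that Shannon-type inequalities can give is $4/3$, whereas every scheme, linear or not, has load at least $4/3+2/555$. In particular, the corner point $(2/3,4/3)$ of Tian's outer bound, which had been excluded only for linear codes, is not achievable. The proof replaces the intersection of subspaces used for linear codes by repeated samples from the posterior distribution of a file.
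\end{abstract}

\section{Introduction}
\label{sec:intro}

In the caching system of Maddah-Ali and Niesen \cite{MAN}, a server holds $N$ files and each of $K$ users can store $M$ files' worth of data before its demand is known. Once the demands are revealed, the server broadcasts one message, from which every user must recover its file. The central problem is to find the smallest worst-case load $L^*(M)$.

Wan, Tuninetti and Piantanida \cite{WTP} solved this problem for uncoded placement and $N\geq K$ by means of an index coding bound, and left coded placement for further work. Yu, Maddah-Ali and Avestimehr removed the condition $N\geq K$ \cite{YMA} and showed that uncoded placement is optimal to within a factor $2.00884$ \cite{YMA2}. Coded placement does help \cite{MAN,CFL,GV}. Without restrictions on the code, the whole tradeoff is known for $K=2$ and for $(N,K)=(2,3)$ \cite{Tian}, and for $K\leq 5$ when $N$ is large \cite{YMA2}.

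The converse proofs behind these exact results use only Shannon-type inequalities, that is, the nonnegativity of conditional entropy and conditional mutual information. Tian \cite{Tian} automated the search for such proofs. For $N=K=3$, which is the running example of \cite{WTP}, his outer bound has exactly one corner point that is not known to be achievable, namely $(M,L)=(2/3,4/3)$. He proved that no linear code achieves it. Cao and Xu \cite{CX} then found the entire tradeoff for linear codes. Both arguments intersect subspaces and do not apply to nonlinear codes. Two possibilities therefore remained. Either nonlinear codes reach this point, and the Shannon-type bound is the exact tradeoff, or converse proofs of a different kind are needed.

Non-Shannon-type inequalities \cite{ZY} are known to be necessary in network coding \cite{DFZ} and in index coding \cite{SJ}. The instances that show this are built for the purpose, from the V\'amos matroid or similar structures. Such constructions do not carry over to caching, where the instance is fixed by $N$ and $K$.

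{\bf Contributions.}
We show that the second possibility holds. We prove a family of outer bounds for $N=K=3$, valid for all codes, that exclude $(2/3,4/3)$. We also give an explicit polymatroid, on all the files, caches and transmissions, that satisfies every constraint of the problem at this point. Hence no combination of Shannon-type inequalities among these variables yields the new bounds. To the best of our knowledge, this is the first proof that the Shannon-type outer bound is not tight for the problem of \cite{MAN}.

The two information inequalities that we use are variants of those of Zhang and Yeung \cite{ZY}, Makarychev et al.\ \cite{MMRV} and Mat\'u\v{s} \cite{Matus}, and we prove them with the same copy technique. What is new is the way they apply to caching. They give incompatible lower and upper bounds on the mutual information between two transmissions.

The numerical improvement is small, and we do not determine $L^*(M)$ for $N=K=3$. Nor do we settle whether the scheme of \cite{MAN} is optimal among all codes for large $N$.

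{\bf Paper Outline.}
Section~\ref{sec:model} gives the model and the known results. Section~\ref{sec:main} states and proves the new bounds. Section~\ref{sec:conc} lists open questions. The polymatroid is constructed in the Appendix.

{\bf Notations.}
Calligraphic letters denote sets, and $[1:K]:=\{1,\ldots,K\}$. We write $X_{123}$ for the transmission that serves the demand vector $(1,2,3)$, and similarly for other demands.

\section{System Model and Known Results}
\label{sec:model}

The files $F_1,\ldots,F_N$ are independent and uniform on $\{0,1\}^B$. User $k\in[1:K]$ stores $Z_k$, an arbitrary function of the files with at most $MB$ bits. For the demand vector $\mathbf d\in[1:N]^K$ the server sends $X_{\mathbf d}$, an arbitrary function of the files with at most $LB$ bits. User $k$ estimates $F_{d_k}$ from $(Z_k,X_{\mathbf d})$.

The pair $(M,L)$ is achievable if there is a sequence of schemes with $B\to\infty$ whose largest error probability over users and demands tends to zero. The infimum of such $L$ is $L^*(M)$. From now on $N=K=3$.

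\subsection{Known Bounds for $N=K=3$}

The outer bound of \cite{Tian} consists of the Shannon-type inequalities
\begin{equation}
\begin{gathered}
3M+L\geq3,\qquad 6M+3L\geq8,\qquad M+L\geq2,\\
2M+3L\geq5,\qquad M+3L\geq3 .
\end{gathered}
\label{eq:tian}
\end{equation}
Its corner points are $(0,3)$, $(\frac13,2)$, $(\frac23,\frac43)$, $(1,1)$, $(2,\frac13)$ and $(3,0)$. All but $(\frac23,\frac43)$ are achieved by the linear schemes of \cite{MAN,CFL}. The point $(\frac12,\frac53)$ is also achievable \cite{GV}, so \eqref{eq:tian} is tight outside $\frac12<M<1$. Inside this interval, the optimal linear tradeoff has one more corner point, $(\frac35,\frac32)$, and its load at $M=\frac23$ is $\frac{17}{12}$ \cite{CX}.

\subsection{Shannon-Type Bounds and Copies}

Let $\mathcal G$ be the set of the $33$ variables of the problem: three files, three caches and $27$ transmissions. A \emph{polymatroid} on $\mathcal G$ is a monotone submodular function $h$ on the subsets of $\mathcal G$ with $h(\emptyset)=0$. Call $h$ \emph{feasible} for $(M,L)$ if, for all $k$, $\mathbf d$ and $\mathcal A\subseteq[1:3]$,
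\begin{equation}
\begin{gathered}
h(\{F_a:a\in\mathcal A\})=|\mathcal A|,\qquad h(\mathcal G)=3,\\
h(Z_k)\leq M,\qquad h(X_{\mathbf d})\leq L,\\
h(Z_k,X_{\mathbf d},F_{d_k})=h(Z_k,X_{\mathbf d}).
\end{gathered}
\label{eq:feasible}
\end{equation}
Let $L_{\rm Sh}(M)$ be the least $L$ for which a feasible polymatroid exists. By linear programming duality, it is the best lower bound on $L^*(M)$ that follows from Shannon-type inequalities among the variables in $\mathcal G$.

To go further we use one tool from \cite{ZY}. Given a joint distribution that includes $V$ and $A$, a \emph{copy of $V$ over $A$} is a new variable $V'$ such that $(V',A)$ has the law of $(V,A)$, and $V'$ is independent of all the earlier variables given $A$. It is obtained by drawing a fresh sample from the conditional law of $V$ given $A$.

We also use the following fact. Since $I(T;Y)\leq I(X;Y)+I(T;Y|X)$, we have
\begin{equation}
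I(T;X,Y)\leq I(X;Y)+I(T;X|Y)+I(T;Y|X),
\label{eq:basic}
\end{equation}
and the same holds when every term is conditioned on a further variable.

\section{Main Result}
\label{sec:main}

Our first theorem identifies the limit of Shannon-type inequalities.

\begin{thm}
\label{thm:shannon}
For $N=K=3$ and $\frac13\leq M\leq1$,
\[
L_{\rm Sh}(M)=\max\left\{\tfrac83-2M,\ 2-M\right\}.
\]
\end{thm}

\begin{IEEEproof}
The lower bound is part of \eqref{eq:tian}. The schemes for $(\frac13,2)$ and $(1,1)$ give feasible polymatroids for these two points. The Appendix gives one for $(\frac23,\frac43)$. Convex combinations of the three cover the rest of the curve.
\end{IEEEproof}

\begin{thm}
\label{thm:main}
For $N=K=3$, every achievable pair $(M,L)$ satisfies, for every integer $j\geq1$,
\begin{multline}
(24j^2+96j+12)\,M+(18j^2+75j+12)\,L\\
\geq 40j^2+165j+22 .
\label{eq:main}
\end{multline}
This holds even if only the demands for three distinct files have to be served.
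\end{thm}

The cases $j=4$ and $j=6$ of \eqref{eq:main} are
\[
390M+300L\geq661,\qquad 726M+555L\geq1226 .
\]
Comparing them with Theorem~\ref{thm:shannon} gives the separation.

\begin{cor}
For $N=K=3$,
\[
L^*\left(\tfrac23\right)\geq\tfrac43+\tfrac{2}{555}>\tfrac43=L_{\rm Sh}\left(\tfrac23\right).
\]
Moreover, $L^*(M)>L_{\rm Sh}(M)$ for all $\frac{139}{210}<M<\frac{61}{90}$.
\end{cor}

We now turn to the proof of Theorem~\ref{thm:main}. We first make two reductions and explain the idea at the corner point.

\emph{Exact decoding.} Take a scheme with error probability at most $P_e$. Append to $X_{\mathbf d}$ the XOR of each user's estimate with its demanded file. By Fano's inequality this adds at most $3(1+P_eB)$ bits of entropy, and it makes decoding exact. The proof uses only the entropies of the caches and transmissions, and the added entropy is $o(B)$. We may therefore assume that $H(F_{d_k}|Z_k,X_{\mathbf d})=0$.

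\emph{Symmetry.} As in \cite{Tian}, run the $36$ versions of the scheme obtained by relabeling users and files on $36$ independent libraries, and concatenate them. Every joint entropy of the resulting scheme is invariant under relabeling. We measure entropy in units of one file of this scheme, so that $H(F_a)=1$, $H(Z_k)\leq M$ and $H(X_{\mathbf d})\leq L$.

We work with three transmissions,
\[
X:=X_{123},\qquad Y:=X_{132},\qquad U:=X_{231}.
\]
The demands of $X$ and $Y$ differ by exchanging files $2$ and $3$. Those of $Y$ and $U$ differ by exchanging files $1$ and $2$. Those of $X$ and $U$ differ by a cyclic shift of the files. Define
\begin{align*}
y&:=I(F_a;X_{\mathbf d}),\\
\varepsilon&:=I(F_2;Y|X)=I(F_2;X|Y)=I(F_2;U|Y),\\
\beta&:=I(X;Y|F_2),\\
\nu&:=I(X;U|F_a),\\
\kappa&:=I(X;U).
\end{align*}
By symmetry, $y$ is the same for every file $a$ and every permutation $\mathbf d$, and $\nu$ is the same for every $a$. The three expressions for $\varepsilon$ agree because each involves two demands that differ by exchanging file $2$ with another file.

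\subsection{Example for $(M,L)=(2/3,4/3)$}

At this point Lemma~\ref{lem:shannon} below gives
\[
y=\tfrac13,\qquad \varepsilon=0,\qquad \nu=0,\qquad \beta\leq\tfrac13 .
\]
Thus each transmission alone reveals one third of $F_2$. Since $\varepsilon=0$, the pair $(X,Y)$ reveals no more about $F_2$ than either of its members, and the same is true of $(Y,U)$.

For a linear scheme this is already a contradiction. View each variable as a space of linear forms in the file symbols. Then $X\cap F_2$ has normalized dimension $\frac13$, and $\varepsilon=0$ forces
\[
X\cap F_2=Y\cap F_2=U\cap F_2 .
\]
So $X$ and $U$ share a nonzero part of $F_2$. They still share it when $F_1$ is known, which contradicts $\nu=0$.

For a nonlinear scheme there need not be any variable that plays the role of $X\cap F_2$. As a substitute we take $T$, a list of $j$ copies of $F_2$ over $(X,Y)$. Because $\varepsilon=0$, the law of $T$ can be computed from $X$ alone or from $Y$ alone. For large $j$, the list also carries almost all the information that $(X,Y)$ has about $F_2$. This is enough to pass the information from $X$ through $Y$ to $U$, and Lemma~\ref{lem:chain} gives $\kappa\geq\frac13-\frac1{3j}$.

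On the other hand, $X$ and $U$ are independent given any one of the three independent files. Lemma~\ref{lem:three} shows that this limits $\kappa$ to $\frac16$. The two bounds conflict as soon as $j\geq3$.

\subsection{General Proof of Theorem~\ref{thm:main}}

The first lemma contains everything that we need about caching. Its proof uses only Shannon-type inequalities.

\begin{lem}
\label{lem:shannon}
There is a number $\alpha\leq M+L-2$ such that
\[
y\geq1-M,\quad \nu\leq2\alpha,\quad \beta\leq\tfrac13+2\alpha,\quad y+\varepsilon\leq\tfrac13+3\alpha .
\]
\end{lem}

\begin{IEEEproof}
For a permutation $\mathbf d$, a user $k$ and a file $c\neq d_k$, put
\[
p:=H(Z_k,X_{\mathbf d}|F_{d_k}),\qquad q:=H(Z_k,X_{\mathbf d}|F_{d_k},F_c).
\]
By symmetry these do not depend on the choices made. Let $\alpha:=p-1$, and write $C:=(F_1,F_2)$.

\emph{Bounds on $\alpha$ and $y$.} The pair $(Z_1,X)$ determines $F_1$, so
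\[
H(Z_1)+H(X)\geq H(Z_1,X)=1+p .
\]
Hence $\alpha\leq M+L-2$. Also
\[
y=H(X)-H(X|F_1)\geq H(X)-p\geq1-H(Z_1)\geq1-M .
\]

\emph{Bound on $\nu$.} User $3$ demands file $1$ in $U$, so $H(Z_3,U|F_1)=p$. The pair $(Z_1,U)$ determines $F_2$, and $(Z_3,X)$ determines $F_3$. Therefore
\[
\nu\leq I(Z_1,X;Z_3,U|F_1)=2p-2=2\alpha .
\]

\emph{Bound on $q$.} The pair $(Z_2,Y)$ determines $F_3$. Submodularity gives
\begin{align*}
H(Z_1,X|C)+H(Z_1,Y|C)&\geq H(Z_1,X,Y|C)+H(Z_1|C),\\
H(Z_1,X,Y|C)+H(Z_2,X|C)&\geq 1+H(X|C).
\end{align*}
In addition,
\[
H(Z_1|C)+H(X|C)=H(Z_3|C)+H(X|C)\geq1,
\]
because $(Z_3,X)$ determines $F_3$. Adding the three inequalities gives $3q\geq2$.

\emph{Bound on $\beta$.} We have $H(Y|F_2)\leq H(Z_3,Y|F_2)=p$. Since $(Z_2,Y)$ determines $F_3$,
\[
H(Z_2,X,Y|F_2)\geq1+H(Z_2,X|F_2,F_3)=1+q .
\]
It follows that
\[
\beta\leq I(Z_2,X;Y|F_2)\leq 2p-1-q\leq\tfrac13+2\alpha .
\]

\emph{Bound on $y+\varepsilon$.} Let $m:=H(Z_1|F_1)=H(Z_2|F_1)$. As $F_1$ and $F_2$ are independent,
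\begin{align}
y+\varepsilon&=I(F_2;X,Y)\leq I(F_2;Z_1,X,Y|F_1)\nonumber\\
&=H(Z_1,X,Y|F_1)-H(Z_1,X,Y|C).
\label{eq:ye}
\end{align}
By submodularity, the first term on the right is at most $2p-m$.

For the second term, note that $(Z_2,X)$ determines $F_2$. Hence
\[
H(Z_1,Z_2,X|C)=H(Z_1,Z_2,X|F_1)-1\leq p+m-1 .
\]
Using once more that $(Z_2,Y)$ determines $F_3$,
\begin{align*}
H(Z_1,X,Y|C)&\geq 1+H(Z_1,X|C)-H(Z_1,Z_2,X|C)\\
&\geq 2+q-p-m .
\end{align*}
Substituting in \eqref{eq:ye} gives $y+\varepsilon\leq3p-2-q\leq\frac13+3\alpha$.
\end{IEEEproof}

The next two lemmas hold for arbitrary random variables on finite alphabets. The first uses repeated copies, in the manner of \cite{Matus}.

\begin{lem}
\label{lem:chain}
Let $V,X,Y,U$ be jointly distributed, and put $e:=I(V;X|Y)+I(V;Y|X)$. For every integer $j\geq1$,
\begin{multline}
I(V;U)\leq I(X;U)+I(V;U|Y)-I(V;X|Y)\\
+\frac1j\,I(X;Y|V)+\frac{j+3}{2}\,e .
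\label{eq:chain}
\end{multline}
\end{lem}

\begin{IEEEproof}
Let $V_1,\ldots,V_{j+1}$ be successive copies of $V$ over $(X,Y)$. Put $T_i:=(V_1,\ldots,V_i)$, with $T_0$ constant. Given $(X,Y)$, the variable $T_i$ is independent of $(V,U)$. Also, $(T_i,V,X,Y)$ has the same law as $(T_{i+1},X,Y)$. Define
\[
\gamma_i:=I(V;X,Y|T_i).
\]

We have $H(T_i|Y)\leq iH(V|Y)$ and $H(T_i|X,Y)=iH(V|X,Y)$. The same holds with $X$ and $Y$ exchanged. Therefore
\begin{equation}
I(T_i;X|Y)+I(T_i;Y|X)\leq i\,e .
\label{eq:ti}
\end{equation}
The chain rule, \eqref{eq:basic} and \eqref{eq:ti} give
\[
\sum_{i=0}^{j}\gamma_i=I(T_{j+1};X,Y)\leq I(X;Y)+(j+1)e .
\]
Expanding into joint entropies shows that
\[
\gamma_0=I(V;X,Y)=I(X;Y)-I(X;Y|V)+e .
\]
Hence
\begin{equation}
\sum_{i=1}^{j}\gamma_i\leq I(X;Y|V)+j\,e .
\label{eq:gamma}
\end{equation}

Now fix $i\in[1:j]$ and write $T:=T_i$. We bound the two terms on the right of
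\begin{equation}
I(V;U)\leq I(T;U)+I(V;U|T).
\label{eq:split}
\end{equation}
Since $T$ is independent of $U$ given $(X,Y)$,
\[
I(T;U)\leq I(X;U)+I(T;U|X)\leq I(X;U)+I(T;Y|X).
\]
Since $T$ is independent of $(V,U)$ given $(X,Y)$,
\begin{align*}
I(V;U|T)&\leq I(V;Y|T)+I(V,T;U|Y)\\
&=I(V;Y|T)+I(V;U|Y)+I(T;U|Y,V)\\
&\leq I(V;Y|T)+I(V;U|Y)+I(T;X|Y,V).
\end{align*}
By the chain rule,
\begin{align*}
I(V;Y|T)&=\gamma_i-I(V;X|Y,T),\\
I(T;X|Y,V)&=I(T;X|Y)+I(V;X|Y,T)-I(V;X|Y).
\end{align*}
Substituting in \eqref{eq:split} and using \eqref{eq:ti}, we obtain
\[
I(V;U)\leq I(X;U)+I(V;U|Y)-I(V;X|Y)+\gamma_i+i\,e .
\]
Averaging over $i\in[1:j]$ and applying \eqref{eq:gamma} gives \eqref{eq:chain}.
\end{IEEEproof}

The second lemma is a version of the inequalities of \cite{ZY,MMRV} with three independent variables.

\begin{lem}
\label{lem:three}
Let $V,X,U,F_1,F_2,F_3$ be jointly distributed, with $F_1,F_2,F_3$ independent. Then
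\begin{multline}
2I(V;X,U)\leq\sum_{a=1}^{3}I(X;U|F_a)\\
+3I(V;X|U)+3I(V;U|X).
\label{eq:three}
\end{multline}
\end{lem}

\begin{IEEEproof}
Let $V'$ be a copy of $V$ over $(X,U)$, and put $s:=I(V';X,U)=I(V;X,U)$. Given $(X,U)$, the variable $V'$ is independent of the $F_a$. Hence
\[
I(V';F_a)=s-I(V';X,U|F_a).
\]
Because the $F_a$ are independent,
\[
\sum_{a=1}^{3}I(V';F_a)\leq I(V';F_1,F_2,F_3)\leq s .
\]
These two relations give
\begin{equation}
2s\leq\sum_{a=1}^{3}I(V';X,U|F_a).
\label{eq:2s}
\end{equation}
Next,
\[
I(V';X|U,F_a)\leq I(V';X,F_a|U)=I(V;X|U),
\]
and likewise $I(V';U|X,F_a)\leq I(V;U|X)$. By \eqref{eq:basic} conditioned on $F_a$, the $a$-th term of \eqref{eq:2s} is therefore at most
\[
I(X;U|F_a)+I(V;X|U)+I(V;U|X).
\]
Summing over $a$ proves \eqref{eq:three}.
\end{IEEEproof}

We apply both lemmas with $V=F_2$. Lemma~\ref{lem:chain} becomes
\begin{equation}
y\leq\kappa+\frac{\beta}{j}+(j+3)\varepsilon .
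\label{eq:lower}
\end{equation}
For Lemma~\ref{lem:three}, expanding into joint entropies gives
\[
I(F_2;U|X)=I(F_2;X|U)=y+\nu-\kappa,
\]
and so $I(F_2;X,U)=2y+\nu-\kappa$. Thus \eqref{eq:three} becomes
\begin{equation}
4\kappa\leq2y+7\nu .
\label{eq:upper}
\end{equation}

Eliminating $\kappa$ from \eqref{eq:lower} and \eqref{eq:upper} and inserting the bounds of Lemma~\ref{lem:shannon}, we get
\[
\frac y2\leq\frac72\alpha+\frac1j\Big(\frac13+2\alpha\Big)+(j+3)\Big(\frac13+3\alpha-y\Big).
\]
After multiplication by $6j$ this reads
\[
(6j^2+21j)\,y\leq2j^2+6j+2+(18j^2+75j+12)\,\alpha .
\]
Substituting $y\geq1-M$ and $\alpha\leq M+L-2$ gives \eqref{eq:main}. Only demands for distinct files were used. This proves Theorem~\ref{thm:main}.

\section{Conclusion and Further Work}
\label{sec:conc}

We showed that Shannon-type inequalities do not characterize the memory-load tradeoff of coded caching, and that they fail already for three files and three users. The last unresolved corner point of the outer bound of \cite{Tian} for this system is not achievable by any code. Consequently, enlarging the linear program to include every cache and every transmission cannot solve the problem. Auxiliary variables, such as the copies used here, or other new arguments are needed.

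Three questions remain. The first is the value of $L^*(\frac23)$, which lies between $\frac43+\frac2{555}$ and $\frac{17}{12}$. The second is whether $L^*(M)>L_{\rm Sh}(M)$ on the whole interval $\frac12<M<1$. The third is whether copy arguments can extend the optimality of uncoded placement for large libraries beyond the five users covered by \cite{YMA2}.

\appendix

We construct a feasible polymatroid for $(M,L)=(\frac23,\frac43)$, as needed in Theorem~\ref{thm:shannon}. Its existence agrees with the computations of \cite{Tian}. The construction below covers all $27$ demands and can be checked by hand.

\emph{Definition.} Consider ten vertices, namely $0$ and the pairs $(a,k)\in[1:3]^2$. One may think of $(a,k)$ as part $k$ of file $a$, of the vertex $0$ as the constant zero, and of an edge as the difference of its endpoints. Each variable in $\mathcal G$ is assigned a set of edges:
\begin{itemize}
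\item $F_a$ and $X_{aaa}$ have the edges from $0$ to $(a,1)$, $(a,2)$ and $(a,3)$.
\item $Z_k$ has the edges from $(2,k)$ to $(1,k)$ and $(3,k)$.
\item If $\mathbf d$ is a permutation, $X_{\mathbf d}$ has the three edges between $(d_k,l)$ and $(d_l,k)$, for $k<l$. We call such a variable a \emph{permutation}.
\item If user $i$ demands $b$ and the other users $k,l$ demand $a\neq b$, then $X_{\mathbf d}$ has the edges from $0$ to $(a,i)$, $(b,k)$ and $(b,l)$, and the edge between $(a,k)$ and $(a,l)$.
\end{itemize}
A variable is \emph{grounded} if it has an edge at $0$. For $\mathcal S\subseteq\mathcal G$, let $g(\mathcal S)$ be the rank of the edges of $\mathcal S$, that is, ten minus the number of connected components. Let $\phi(\mathcal S)=1$ if $\mathcal S$ contains a permutation and no grounded variable, and let $\phi(\mathcal S)=0$ otherwise. Set
\[
h:=\tfrac13\,(g+\phi).
\]

\emph{The constraints \eqref{eq:feasible}.} The conditions on the files and on $h(\mathcal G)$ are immediate. Also $h(Z_k)=\frac23$ and $h(X_{\mathbf d})\leq\frac43$.

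For every $k$ and $\mathbf d$, the edges of $Z_k$ and $X_{\mathbf d}$ put the three vertices of file $d_k$ in one component. If $\mathbf d$ is not a permutation, this component contains $0$, so adding $F_{d_k}$ changes neither $g$ nor $\phi$. If $\mathbf d$ is a permutation, it does not contain $0$, so adding $F_{d_k}$ raises $g$ by one and lowers $\phi$ by one. In both cases $h$ is unchanged.

\emph{Monotonicity.} The function $\phi$ decreases only when a first grounded variable is added. In that case $g$ increases by at least one.

\emph{Submodularity.} It suffices to show that
\[
h(\mathcal S\cup\{P\})+h(\mathcal S\cup\{Q\})\geq h(\mathcal S\cup\{P,Q\})+h(\mathcal S)
\]
for distinct $P,Q\in\mathcal G\setminus\mathcal S$. The rank $g$ always satisfies this inequality. The function $\phi$ violates it only when $\phi(\mathcal S)=1$ and both $P$ and $Q$ are grounded, and then it does so by exactly one.

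In that case it is enough to find two distinct components of $\mathcal S$ that become connected when $P$ is added, and also when $Q$ is added. An edge between them then lies in the spans of both $\mathcal S\cup\{P\}$ and $\mathcal S\cup\{Q\}$, but not in the span of $\mathcal S$. So $g$ has a slack of at least one. Note that $\{0\}$ is a component of $\mathcal S$. We say that $P$ \emph{grounds} a vertex if adding $P$ connects it to $0$.

Relabel the files so that $X_{123}\in\mathcal S$, and contract the edges of $X_{123}$. Besides $0$, six nodes remain:
\[
v_i:=\{(i,i)\},\qquad c_i:=\{(k,l),(l,k)\},\qquad i\in[1:3],
\]
where $\{i,k,l\}=\{1,2,3\}$ here and below. The other variables that may belong to $\mathcal S$ act on these nodes as follows:
\begin{itemize}
\item $Z_i$ connects $v_i$, $c_k$ and $c_l$.
\item The transposition with $d_i=i$ connects $c_k$ to $c_l$, and $v_k$ to $v_l$.
\item Each of $X_{231}$ and $X_{312}$ connects $v_i$ to $c_i$ for every $i$.
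\end{itemize}
The grounded variables are of four types:
\begin{enumerate}
\item $F_i$ and $X_{iii}$ ground $v_i$, $c_k$ and $c_l$.
\item If user $i$ demands $i$ and the others demand $k$, the transmission grounds $c_k$ and $c_l$, and connects $v_k$ to $c_i$.
\item If user $i$ demands $k$ and the others demand $l$, it grounds $v_k$, $v_l$, $c_i$ and $c_k$.
\item If user $i$ demands $k$ and the others demand $i$, it grounds $v_i$, $v_k$ and $c_i$, and connects $c_k$ to $c_l$.
\end{enumerate}

A variable of type 1, 2 or 3 grounds two of the three nodes $c_1,c_2,c_3$. So any two such variables ground a common node. A variable of type 4 grounds two of $v_1,v_2,v_3$, so the same holds for any two of type 4.

It remains to treat $Q$ of type 4, with indices $i,k,l$ as above, and $P$ of another type. We are done if $P$ grounds $c_i$ or $v_i$. Otherwise the list shows that $P$ is of type 2 with the same user $i$. Thus $P$ grounds $c_k$ and $c_l$, and connects $c_i$ to $v_k$ or to $v_l$. There are three cases.
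\begin{itemize}
\item If $\mathcal S=\{X_{123}\}$, both $P$ and $Q$ connect $c_k$ to $c_l$.
\item If $\mathcal S$ consists of $X_{123}$ and the transposition with $d_i=i$, both $P$ and $Q$ connect the component $v_k\cup v_l$ to the component $c_i$.
\item Otherwise $\mathcal S$ contains a cache, another transposition or a cyclic permutation. Each of these connects one of $c_k,c_l$ to one of $v_i,v_k,c_i$. The resulting component is grounded by both $P$ and $Q$.
\end{itemize}
Hence $h$ is a feasible polymatroid.

This polymatroid has $y=\kappa=\frac13$ and $\nu=0$, so it violates \eqref{eq:upper}, consistently with Theorem~\ref{thm:main}.

\end{document}
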